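\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\md}{\mu_{\mathrm d}}

\begin{document}

\title{The continuum limit of interacting dislocations\\ for every size of the regularisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

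\begin{abstract}
We study the $\Gamma$-limit of regularised, multiple-species interaction energies in the plane, with no relation imposed between the number of particles $n$ and the regularisation length $\delta$. A theorem of van Meurs identifies this limit when the self-interaction of the particles vanishes, and leaves the other regimes open. For the same class of regularisations we prove that, along a subsequence, the limit is the mean-field energy plus a local self-energy given by a cell formula. This holds at all measures for logarithmic and Riesz singularities, and at square-integrable densities for every admissible potential. A counterexample shows that it can fail at singular measures for other potentials. For edge dislocations the self-energy is explicit and the same for all regularisations that cut off the logarithm at scale $\delta$. For Burgers vectors in a lattice we also find the renormalised limit in the whole range $\log\frac1\delta\gg n$. For Riesz potentials the limit does depend on the type of regularisation.
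\end{abstract}

\section{Introduction}

Continuum theories of plasticity describe dislocations by densities, whereas straight dislocations interact through a pair potential. This potential is singular, and the singularity is attractive for dislocations of opposite orientation. It therefore has to be regularised on a small length scale $\delta$. We ask what remains of this regularisation when the number $n$ of dislocations tends to infinity.

Van Meurs \cite{vM20} showed, for a large class of potentials and regularisations, that nothing remains as long as $\delta$ is not too small. He posed the problem of finding a limit of the energy, rescaled or renormalised if necessary, for smaller $\delta$ \cite[Sec.~1.4]{vM20}. This paper solves that problem.

\subsection{Formal setup for edge dislocations}

Fix unit Burgers vectors $\xi_1,\dots,\xi_S\in\R^2$. Dislocations of species $s$ and $t$ interact by
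\begin{equation}\label{edge}
V^{st}(x)=-\xi_s\cdot\xi_t\log|x|-\frac{(\xi_s^\perp\cdot x)(\xi_t^\perp\cdot x)}{|x|^2}.
\end{equation}
Let $V_n$ be a regularisation of $V$ at scale $\delta_n$. To particles of species $s_i$ at positions $x_i$ we associate an $\R^S$-valued measure and an energy,
\begin{equation}\label{En}
\mu_n=\frac1n\sum_i\mathbf e_{s_i}\delta_{x_i},\qquad
E_n(\mu_n)=\frac1{n^2}\sum_{i,j}V_n^{s_is_j}(x_i-x_j),
\end{equation}
where $(\mathbf e_s)$ is the standard basis of $\R^S$. For $n$ particles, the diagonal terms are bounded by
\[
\gamma_n:=\frac1n\max_s|V_n^{ss}(0)|.
\]
Theorem 2.3 of \cite{vM20} states that if $\gamma_n\to0$, then $E_n$ $\Gamma$-converges to the mean-field energy $E$, given formally by $\sum_{s,t}\iint V^{st}(x-y)\,d\mu^s(x)\,d\mu^t(y)$. For the usual regularisations of \eqref{edge}, the condition reads $\ell_n:=\log\frac1{\delta_n}\ll n$.

\subsection{Main results}

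\emph{General potentials.} Theorem \ref{t} removes the condition on $\gamma_n$ and adds no condition on the regularisation. Along a subsequence, the $\Gamma$-limit of $E_n$ is
\begin{equation}\label{limit}
\mathcal E(\mu)=E(\mu)+\int\varphi(\md)+\sum_{x\in\R^2}f(\mu(\{x\})),
\end{equation}
where $\md$ is the non-atomic part of $\mu$. The function $\varphi$ is convex and $1$-homogeneous, $0\le f\le\varphi$, and both are computed from ground-state energies in small balls. Formula \eqref{limit} holds at every $\mu$ for logarithmic and Riesz singularities, and at every $L^2$ density in general. If $\gamma_n\to\infty$, the same formula without $E$ gives the limit of $E_n/\gamma_n$, at every $\mu$ and for every admissible potential.

The limit equals $E$ if and only if $\varphi=0$, which contains the theorem of \cite{vM20}. One would like \eqref{limit} to hold at every $\mu$ for every admissible potential. Proposition \ref{p:counter} shows that this is false.

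\medskip
\emph{Edge dislocations.} Write $\Xi m:=\sum_sm_s\xi_s$. For $k\in\N_0^S$ and $m\in\R_+^S$ set
\begin{align}
\Psi(k)&:=\min\Big\{\sum_i|\Xi k^i|^2:\ k^i\in\N_0^S,\ \sum_ik^i=k\Big\},\label{Psi}\\
\psi(m)&:=\sup\big\{p\cdot m:\ p\in\R^S,\ p\cdot k\le|\Xi k|^2\text{ for all }k\in\N_0^S\big\}.\label{psi}
\end{align}
Thus $\Psi$ is the cost of the best grouping of dislocations into clusters, and $\psi$ is its relaxation. Theorem \ref{t:edge} gives the following $\Gamma$-limits along the whole sequence:
\[
\begin{array}{lll}
\text{regime}&\text{energy}&\text{limit}\\[2pt]\hline\\[-10pt]
\ell_n/n\to\gamma<\infty&E_n&E(\mu)+\gamma\int\psi(\mu)\\[4pt]
\ell_n/n\to\infty&\frac n{\ell_n}E_n&\int\psi(\mu)\\[4pt]
\ell_n/n\to\infty&E_n-\frac{\ell_n}{n^2}\Psi(n\mu_n(\R^2))&E(\mu)\text{ if }\int\psi(\mu)=\psi(\mu(\R^2)),\text{ else }\infty.
\end{array}
\]
The first two lines hold for arbitrary Burgers vectors. The third requires them to generate a lattice, as they do in a crystal. There is no separation condition and no lower bound on $\delta_n$.

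\subsection{Comments and outlook}

\emph{Comparison with strain-field models.} Limits of the form given in the first two lines are known for the elastic energy on a perforated domain. Garroni, Leoni and Ponsiglione \cite{GLP10} derived them for well-separated dislocations. The separation condition was removed by ball constructions, in \cite{DLGP12} for the self-energy regime and in \cite{Gin19} for the critical regime. See also \cite{ADLPP23} for nonlinear and discrete models, and \cite{ACFS24} for a fractional regularisation with separation.

Each of these works concerns particular regularisations and the net Burgers vector density. They treat the strain field and the boundary, which we do not, so our results do not contain theirs. What is new here is that the regularisation and the potential are general, that all species densities are resolved, and that the next order is identified. Renormalised energies for a bounded number of dislocations are derived in \cite{CL05,ADLGP14}. We are not aware of an earlier result like the third line, where the number of edge dislocations diverges.

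\medskip
\emph{Method and borrowed ideas.} The key step is Lemma \ref{l:cut}. It shows that in two dimensions almost every grid cuts a configuration into pieces whose mutual interaction converges, however large $\gamma_n$ is. Localisation by sliding grids is familiar from Coulomb systems \cite{CLY88,GS95}. For dislocations we replace the ball construction by a decomposition of the logarithm over scales, of the kind introduced by Fefferman and de la Llave \cite{FdlL86}. A related decomposition is used for phase-field models of dislocations in \cite{CGM11}. Functionals with separate atomic and diffuse densities were studied in \cite{BB90}. The splitting of the potential and the lower bound by $E$ are taken from \cite{vM20}.

\medskip
\emph{What is left open.} We do not treat bounded domains, nor the renormalised limit for Burgers vectors that do not generate a lattice. At the exceptional measures of Proposition \ref{p:counter} we only bound the limit in general, between $E$ and $E+\int\varphi$.

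\medskip
Section \ref{s:gen} contains the general theorem. Sections \ref{s:Riesz} and \ref{s:edge} apply it to Riesz potentials and to dislocations. Two propositions are proved in the appendices.

\section{The $\Gamma$-limit in the general setting}\label{s:gen}

\paragraph{Notation and topology}
For $m\in\R^S$ let $\|m\|:=\sum_s|m_s|$. Let $\cM$ be the space of finite $\R^S$-valued measures on $\R^2$ with bounded support, and $\cM_+$ the cone of those with non-negative components. We put $|\mu|:=\sum_s|\mu^s|$ and $\|\mu\|:=|\mu|(\R^2)$. As in \cite{vM20}, $\mu_n\weakto\mu$ means narrow convergence with supports in a common bounded set. The set $D_n$ consists of the measures in \eqref{En} with any finite number of particles, possibly coinciding. Constants $C$ are independent of $n$, but may depend on bounds for the supports and the masses.

For a matrix-valued kernel $K$ we write
\[
K[\mu,\nu]:=\sum_{s,t}\iint K^{st}(x-y)\,d\mu^s(x)\,d\nu^t(y),\qquad K[\mu]:=K[\mu,\mu].
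\]
A scalar kernel is identified with its product with the identity matrix. The standard radial mollifier supported in $B(0,\e)$, $\e\le1$, is $\eta_\e$.

If $\varphi:\R_+^S\to[0,\infty]$ is convex, lower semicontinuous and positively $1$-homogeneous, we set $\int\varphi(\mu):=\int\varphi(d\mu/d|\mu|)\,d|\mu|$. This functional satisfies Jensen's inequality $\varphi(\mu(Q))\le\int_Q\varphi(\mu)$, and it is narrowly lower semicontinuous by Reshetnyak's theorem \cite[Thm.~2.38]{AFP00}.

Let $\cQ_{L,z}$ be the partition of $\R^2$ into the squares $z+Lk+[0,L)^2$, $k\in\Z^2$, and let $\E_z$ be the average over $z\in[0,L)^2$. Two points $x,y$ lie in the same square with probability $T_L(x-y)$, where
\[
T_L(x):=(1-|x_1|/L)_+(1-|x_2|/L)_+ .
\]
Hence, for every vector measure $\kappa$,
\begin{equation}\label{T}
T_L[\kappa]=\E_z\sum_{Q\in\cQ_{L,z}}|\kappa(Q)|^2=\frac1{L^2}\int_{\R^2}\big|\kappa(z+[0,L)^2)\big|^2dz\ge0 .
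\end{equation}

\paragraph{Assumptions on the potentials}

\begin{ass}\label{a}
We have $V_n=K_n+R_n$ with $K_n,R_n\in C(\R^2;\R^{S\times S})$, where:
\begin{enumerate}[label=(\roman*)]
\item $K_n(-x)=K_n(x)^T$, and $K_n[\nu]\ge0$ for all $\nu\in\cM$;
\item $R_n\to R$ locally uniformly on $\R^2$, and $K_n\to K$ locally uniformly on $\R^2\setminus\{0\}$;
\item $|K_n^{st}(x)|\le U(|x|)$ for $0<|x|\le1$, with $U$ non-increasing and $\int_0^1U(r)\,r\,dr<\infty$.
\end{enumerate}
\end{ass}

This is implied by Assumptions 2.1 and 2.2 of \cite{vM20}, in which $K_n^{st}=\sum_kW^s_{n,k}(-\,\cdot)*W^t_{n,k}$. After adding a constant to $U$ and extending it, (iii) holds on any given ball. In particular $K_n\to K$ in $L^1_{\rm loc}$.

\paragraph{Rewriting the energy}
Set
\[
F_n(\nu):=K_n[\nu],\qquad F(\nu):=\sup_\e K[\eta_\e*\nu],\qquad E(\nu):=F(\nu)+R[\nu].
\]
Then $E_n=F_n+R_n[\cdot]$, and $R_n[\mu_n]\to R[\mu]$ whenever $\mu_n\weakto\mu$. It therefore suffices to study $F_n$. In the setting of \cite{vM20} we have $F(\mu)=\sum_k\|\sum_sW_k^s*\mu^s\|_{L^2}^2$, so $E$ is the limit energy of that paper.

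\begin{lem}\label{l:F}
Let $\nu_n\weakto\nu$ and $\mu_n\weakto\mu$ in $\cM$.
\begin{enumerate}[label=(\alph*)]
\item $K_n[\eta_\e*\nu_n,\mu_n]\to K[\eta_\e*\nu,\mu]$, and $\liminf_nF_n(\nu_n)\ge F(\nu)$.
\item $F$ is lower semicontinuous, equals $K[\cdot]$ on $L^2$ densities, and $F(\eta_\e*\nu)\to F(\nu)$ as $\e\to0$.
\item On $\{F<\infty\}$, $\sqrt F$ is a seminorm and $F(\nu-\eta_\e*\nu)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds because $\eta_\e*K_n\to\eta_\e*K$ locally uniformly. Since $F_n$ is convex and translation invariant,
\begin{equation}\label{Jensen}
F_n(\chi*\nu)\le F_n(\nu)\quad\text{for every compactly supported probability measure }\chi .
\end{equation}
Taking $\chi=\eta_\e$ completes (a).

As a supremum of continuous functions, $F$ is lower semicontinuous. For an $L^2$ density $\nu$, \eqref{Jensen} passes to the limit, and $K[\eta_\e*\nu]\to K[\nu]$. Thus $F(\nu)=K[\nu]$. For general $\nu$ this gives $F(\eta_\e*\nu)\le F(\nu)$, and lower semicontinuity gives the convergence in (b).

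By (b), the triangle inequality and the parallelogram law pass to $\sqrt F$. With $\nu_\e=\eta_\e*\nu$ we have $F(\nu-\nu_\e)=2F(\nu)+2F(\nu_\e)-F(\nu+\nu_\e)$, which tends to $0$ by lower semicontinuity.
\end{proof}

Consequently $\cN:=\{m\in\R^S:F(m\delta_0)<\infty\}$ is a linear subspace, and
\begin{equation}\label{atomic}
F(\nu)\le C\|\nu\|^2\quad\text{if $\nu$ is purely atomic with all its atoms in }\cN .
\end{equation}

\paragraph{The cell formula}
For $j\ge1$ and $m\in\R_+^S$ consider the ground-state energies
\[
g_{n,j}(m):=\inf\big\{F_n(\nu):\ \nu\in D_n,\ \nu(\R^2)=m,\ \supp\nu\subset\overline{B(0,1/j)}\big\},
\]
with $\inf\emptyset=\infty$. By the compactness of $\Gamma$-convergence \cite[Thm.~8.5]{DM93}, along a subsequence
\begin{equation}\label{sub}
g_{n,j}\ \text{$\Gamma$-converges on $\R_+^S$ to some $g_j$, for every }j .
\end{equation}
The $g_j$ are non-negative, lower semicontinuous and non-decreasing in $j$, and $g_j(0)=0$. Define
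\begin{gather*}
P_j:=\{p\in\R^S:\ p\cdot m\le g_j(m)\text{ for all }m\in\R_+^S\text{ with }\|m\|\le1/j\},\\
\varphi_j(m):=\sup_{p\in P_j}p\cdot m,\qquad\varphi:=\sup_j\varphi_j,\qquad
f(m):=\sup_jg_j(m)-F(m\delta_0)\quad(m\in\cN\cap\R_+^S).
\end{gather*}
The $\varphi_j$ increase with $j$. Both $\varphi$ and $f$ may take the value $\infty$.

\begin{defn}
A measure $\mu\in\cM_+$ is \emph{divisible} if $F(\mu)<\infty$, all its atoms belong to $\cN$, and
\[
\liminf_{L\to0}\ \E_z\sum_{Q\in\cQ_{L,z}}F(\md|_Q)=0 .
\]
\end{defn}

This property involves only the limit potential, and not the regularisation. Let $\mathcal V_0(x):=-\log|x|$ and $\mathcal V_a(x):=|x|^{-a}$ for $0<a<2$. The next result is proved in Appendix \ref{app:div}.

\begin{prop}\label{p:div}
Every $\mu\in\cM_+$ with an $L^2$ density is divisible. Suppose moreover that $K^{st}-\xi_s\cdot\xi_t\,\mathcal V_a$ is bounded near $0$, for some $0\le a<2$ and some vectors $\xi_s\in\R^d$, which may vanish. Then every $\mu\in\cM_+$ with $F(\mu)<\infty$ is divisible, and its atoms $m$ satisfy $\Xi m=0$.
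\end{prop}

\paragraph{The main $\Gamma$-convergence result}

\begin{thm}[$\Gamma$-convergence]\label{t}
Let Assumption \ref{a} hold, and pass to a subsequence satisfying \eqref{sub}. Let $\mu\in\cM_+$.
\begin{enumerate}[label=(\roman*)]
\item Every sequence $D_n\ni\mu_n\weakto\mu$ satisfies $\liminf E_n(\mu_n)\ge E(\mu)$. Some such sequence satisfies $\limsup E_n(\mu_n)\le E(\mu)+\int\varphi(\mu)$.
\item If $\mu$ is divisible, then both statements in (i) hold with the right-hand side $\mathcal E(\mu)$ of \eqref{limit}. Moreover, $0\le f\le\varphi$ on $\cN\cap\R^S_+$.
\item If $\gamma_n$ is bounded and $\|\mu\|=1$, then the recovery sequences in (i) and (ii) can be chosen with exactly $n$ particles.
\end{enumerate}
In particular, for the potentials in the second part of Proposition \ref{p:div}, $E_n$ $\Gamma$-converges on all of $\cM_+$ to $\mathcal E$, extended by $\infty$ where $E=\infty$.
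\end{thm}

\begin{cor}\label{c}
Let Assumption \ref{a} hold.
\begin{enumerate}[label=(\alph*)]
\item Along a subsequence satisfying \eqref{sub}, $E_n$ $\Gamma$-converges to $E$ if and only if $\varphi=0$. This is the case if $\gamma_n\to0$.
\item If $\gamma_n\to\infty$, then along a subsequence $E_n/\gamma_n$ $\Gamma$-converges at every $\mu$ to $\int\varphi(\md)+\sum_xf(\mu(\{x\}))$, where $\varphi$ and $f$ are computed from $V_n/\gamma_n$. This also holds with exactly $n$ particles.
\end{enumerate}
\end{cor}

Neither divisibility nor the separate atomic density can be omitted, as we prove in Appendix \ref{app:counter}.

\begin{prop}\label{p:counter}
For each of the following statements there are potentials satisfying Assumption \ref{a}, with $S=1$ and $\gamma_n\le2$, such that every subsequence has a further subsequence along which the statement holds.
\begin{enumerate}[label=(\alph*)]
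\item At some non-atomic $\mu$ the $\Gamma$-limit equals $E(\mu)<\infty$, although $\int\varphi(\mu)>0$.
\item $K=0$, and $f(\theta)<\varphi(\theta)$ for some $\theta>0$.
\end{enumerate}
The potentials in (a) also satisfy Assumptions 2.1 and 2.2 of \cite{vM20}.
\end{prop}

The proof of Theorem \ref{t} uses one lemma to take configurations apart and one to assemble them.

\begin{lem}[Cutting]\label{l:cut}
Let $\mu_n\weakto\mu$ in $\cM_+$ and $L>0$. For almost every $z$ there are a subsequence and a number $X\in\R$ such that $\mu_n|_Q\weakto\mu|_Q$ for all $Q\in\cQ_{L,z}$, and
\[
F_n(\mu_n)-\sum_QF_n(\mu_n|_Q)\to X,\qquad F(\mu)=\sum_QF(\mu|_Q)+X .
\]
\end{lem}

\begin{proof}
Let $\Sigma_r(z)$ be the open $r$-neighbourhood of the grid lines, and put
\[
M_\nu(z):=\sup_{r>0}\frac{|\nu|(\Sigma_r(z))}r .
\]
Apply the weak-type Hardy--Littlewood inequality to the images of $|\nu|$ under the two coordinate maps to $\R/L\Z$. It shows that $\{z\in[0,L)^2:M_\nu(z)>\lambda\}$ has area at most $CL\|\nu\|/\lambda$. By Fatou's lemma, $\liminf_nM_{\mu_n}(z)<\infty$ for almost every $z$.

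Fix such a $z$, and a subsequence with $M_{\mu_n}(z)\le\lambda$. Then also $M_\mu(z)\le\lambda$. In particular $\mu$ does not charge the grid lines, so $\mu_n|_Q\weakto\mu|_Q$.

Let $\Omega$ be the set of pairs $(x,y)$ that lie in different squares. If $(x,y)\in\Omega$ and $|x-y|<r$, then both points belong to $\Sigma_r(z)$. Hence, for $\nu=\mu_n$ and for $\nu=\mu$,
\begin{equation}\label{pairs}
(|\nu|\otimes|\nu|)\big(\Omega\cap\{|x-y|<r\}\big)\le\lambda^2r^2 .
\end{equation}
Since $U$ is non-increasing, the layer-cake formula yields
\begin{equation}\label{UI}
\iint_{\Omega\cap\{|x-y|<\rho\}}U(|x-y|)\,d|\nu|\,d|\nu|\le2\lambda^2u(\rho),\qquad u(\rho):=\int_0^\rho U(r)\,r\,dr .
\end{equation}
The right-hand side vanishes as $\rho\to0$, and $K_n\to K$ uniformly away from $0$. The first assertion follows, with the absolutely convergent integral
\[
X:=\sum_{s,t}\iint_\Omega K^{st}(x-y)\,d\mu^s(x)\,d\mu^t(y).
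\]

For the second, put $K^\e:=\eta_\e*\eta_\e*K$. The difference $F(\eta_\e*\mu)-\sum_QF(\eta_\e*(\mu|_Q))$ is the same integral with $K^\e$ in place of $K$. For $|x|<4\e$ we have $|K^\e(x)|\le C\e^{-2}u(6\e)$, so by \eqref{pairs} this region contributes $o(1)$. For $|x|\ge4\e$ we have $|K^\e(x)|\le CU(|x|/2)$, which is integrable on $\Omega$ as in \eqref{UI}. By dominated convergence the difference tends to $X$, and Lemma \ref{l:F}(b) concludes the proof.
\end{proof}

\begin{lem}[Assembling]\label{l:rand}
Let $\sigma_n\in D_n$, and let $(\nu_{n,i})_i$ be a finite family in $D_n$. Translate the $\nu_{n,i}$ by independent random vectors with law $\eta_\e$, and let $\mu_n$ be the sum of $\sigma_n$ and these translates. Then
\begin{equation}\label{mean}
\E F_n(\mu_n)\le F_n\Big(\sigma_n+\eta_\e*\sum_i\nu_{n,i}\Big)+\sum_iF_n(\nu_{n,i}).
\end{equation}
Suppose also that $\sigma_n\weakto\sigma$, $\sum_i\nu_{n,i}\weakto\nu$ and $\max_i\|\nu_{n,i}\|\to0$. Let $b_n$ be numbers such that $F_n(\mu_n)-b_n\ge-C$ for all realisations. Then there are realisations $\mu_n\weakto\sigma+\eta_\e*\nu$ with
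\[
\limsup\,(F_n(\mu_n)-b_n)\le\limsup\,(\E F_n(\mu_n)-b_n).
\]
\end{lem}

\begin{proof}
Expand the quadratic form and use independence. The right-hand side of \eqref{mean} exceeds the left-hand side by $\sum_iF_n(\eta_\e*\nu_{n,i})\ge0$.

The integral of a fixed test function against $\mu_n$ has variance at most $C\sum_i\|\nu_{n,i}\|^2\to0$. Hence $\mu_n\weakto\sigma+\eta_\e*\nu$ in probability. So there are events $A_n$ with $\mathbb P(A_n)\to1$ on which the distance to the limit tends to $0$ uniformly. The non-negative variable $F_n(\mu_n)-b_n+C$ takes somewhere on $A_n$ a value not exceeding its mean divided by $\mathbb P(A_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t}]
The lower bound in (i) is Lemma \ref{l:F}(a). If $m\in\cN\cap\R^S_+$, then \eqref{sub} and a diagonal argument give, whenever $f(m)<\infty$,
\begin{equation}\label{atomrec}
\sigma_n\in D_n,\quad\sigma_n(\R^2)\to m,\quad\supp\sigma_n\text{ shrinks to }0,\quad\limsup F_n(\sigma_n)\le F(m\delta_0)+f(m).
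\end{equation}
By Lemma \ref{l:F}(a), $f\ge0$.

\smallskip
\emph{The liminf inequality in (ii).} Let $\mu$ be divisible with atoms $m_i\delta_{x_i}$. Let $\mu_n\weakto\mu$, and pass to a subsequence so that $F_n(\mu_n)$ tends to its lower limit $F_*$. Choose a sequence $L\to0$ and shifts $z=z(L)$ for which Lemma \ref{l:cut} applies and $\sum_QF(\md|_Q)\to0$.

Fix $j$. For $L\le1/j$, translation invariance and \eqref{sub} give $\liminf_nF_n(\mu_n|_Q)\ge g_j(\mu(Q))$. By Lemma \ref{l:cut},
\begin{equation}\label{cells}
F_*-F(\mu)\ge\sum_Q\big[g_j(\mu(Q))-F(\mu|_Q)\big].
\end{equation}
Take $I$ so large that $\tau:=\sum_{i>I}\|m_i\|<1/(2j)$. For small $L$ the points $x_1,\dots,x_I$ lie in distinct squares $Q_1,\dots,Q_I$. As $L\to0$ we have $\mu(Q_i)\to m_i$. Also $F(\mu|_{Q_i})\to F(m_i\delta_0)$, by the triangle inequality, \eqref{atomic} and the choice of the grids.

Denote by $\sum'$ the sum over the remaining squares. In the same way, $\sum'F(\mu|_Q)\le C\tau^2+o(1)$. For small $L$ these squares satisfy $\|\mu(Q)\|\le1/j$, and hence $g_j(\mu(Q))\ge\varphi_j(\mu(Q))$. If $c_Q$ is the centre of $Q$, then $\sum'\mu(Q)\delta_{c_Q}\weakto\md+\sum_{i>I}m_i\delta_{x_i}$. Using Reshetnyak's theorem and the lower semicontinuity of $g_j$ in \eqref{cells}, we obtain
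\[
F_*-F(\mu)\ge\sum_{i\le I}\big[g_j(m_i)-F(m_i\delta_0)\big]+\int\varphi_j(\md)-C\tau^2 .
\]
Let $I\to\infty$ and then $j\to\infty$. Since $\sum_iF(m_i\delta_0)<\infty$, monotone convergence gives the claim.

\smallskip
\emph{The limsup inequalities.} Fix a closed ball containing the $2$-neighbourhood of $\supp\mu$. Let $F''$ be the $\Gamma$-limsup of $F_n|_{D_n}$ on the metrisable space of non-negative measures on this ball. It is lower semicontinuous, and it is attained by some sequence. Below, $\nu\le\mu$ is a measure in $\cM_+$ with $\int\varphi(\nu)<\infty$.

\emph{Step 1: small clusters.} We claim that there are finite families $(\nu_{n,i})_i$ in $D_n$ with
\begin{equation}\label{clusters}
\sum_i\nu_{n,i}\weakto\nu,\qquad\max_i\|\nu_{n,i}\|\to0,\qquad\limsup_n\sum_iF_n(\nu_{n,i})\le\int\varphi(\nu).
\end{equation}
Consider the closed convex cone generated by $\{(m,y):m\in\R^S_+,\ \|m\|\le1/j,\ y\ge g_j(m)\}$. It is the epigraph of a non-negative, lower semicontinuous, sublinear function whose linear minorants are the elements of $P_j$. This function is therefore $\varphi_j$.

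Let $\varphi(\bar m)<\infty$. Then $(\bar m,\varphi(\bar m))$ belongs to the cone. By Carath\'eodory's theorem it is approximated by non-negative combinations of $S+1$ generators. Rounding the coefficients down gives a finite list $m^1,m^2,\dots$, with repetitions, such that
\[
\|m^i\|\le\frac1j,\qquad\Big\|\sum_im^i-\bar m\Big\|\le\frac{S+2}j,\qquad\sum_ig_j(m^i)\le\varphi(\bar m)+\frac1j .
\]
Apply this to $\bar m=\nu(Q)$ for each square $Q$ of a grid of size $L$ that carries mass. By Jensen's inequality, $\sum_Q\varphi(\nu(Q))\le\int\varphi(\nu)$. For each $m^i$ take configurations in $\overline{B(0,1/j)}$ whose masses tend to $m^i$ and whose energies tend to $g_j(m^i)$, and translate them to $c_Q$. Letting $n\to\infty$, then $j\to\infty$, then $L\to0$, a diagonal argument yields \eqref{clusters}.

\emph{Step 2: assembling.} Let $\sigma=\sum_{i\le I}m_i\delta_{x_i}$ consist of finitely many atoms of $\mu$ with $m_i\in\cN$ and $f(m_i)<\infty$. We allow $\sigma=0$. Let $\sigma_n$ be the sum of the corresponding sequences \eqref{atomrec}, translated to the points $x_i$. Apply Lemma \ref{l:rand} with $b_n=0$ and the clusters \eqref{clusters}.

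Expand the first term on the right of \eqref{mean}. The interactions between different atoms converge by Assumption \ref{a}(ii), and all terms with a mollified factor converge by Lemma \ref{l:F}(a). Their limits, together with $\sum_iF(m_i\delta_0)$, add up to $F(\sigma+\eta_\e*\nu)$. Thus
\begin{equation}\label{upper}
F''(\sigma+\eta_\e*\nu)\le F(\sigma+\eta_\e*\nu)+\int\varphi(\nu)+\sum_{i\le I}f(m_i).
\end{equation}

\emph{Step 3: conclusion.} We may assume that the claimed upper bounds are finite. For (i), take $\sigma=0$ and $\nu=\mu$ in \eqref{upper}, and let $\e\to0$. For (ii), take $\nu=\md$ and let $\sigma$ consist of the first $I$ atoms. By \eqref{atomic} and Lemma \ref{l:F}(c), $F(\mu-\sigma-\eta_\e*\md)\to0$ as $\e\to0$ and $I\to\infty$. Lower semicontinuity of $F''$ gives the result. Comparing (i) and (ii) at $\mu=m\delta_0$ shows that $f\le\varphi$.

\smallskip
\emph{Proof of (iii).} Let $\mu_n$ be a recovery sequence with $N$ particles, so that $N/n\to1$. If $N>n$, keep a uniformly random subset of $n$ particles. With $\theta_1=n/N$ and $\theta_2=n(n-1)/(N(N-1))$, the expected energy is
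\[
\theta_2F_n(\mu_n)+\frac{\theta_1-\theta_2}{n^2}\sum_iK_n^{s_is_i}(0)\le F_n(\mu_n)+o(1).
\]
If $N<n$, add $n-N$ particles at a point of $\supp\mu$ and translate them randomly with law $\eta_1$. By \eqref{mean}, the expected energy increases by at most $C(1-N/n)(1+\gamma_n)=o(1)$. In both cases every realisation is within $o(1)$ of $\mu_n$ in total variation, and we choose one whose energy does not exceed the mean.
\end{proof}

\paragraph{Computing $\varphi$}
For $c:\N_0^S\to[0,\infty)$ put $\bar c(m):=\sup\{p\cdot m:p\cdot k\le c(k)\text{ for all }k\in\N_0^S\}$. Then $\overline{\gamma c}=\gamma\bar c$ on $\R_+^S$ for $\gamma\ge0$.

\begin{lem}\label{l:phi}
\begin{enumerate}[label=(\alph*)]
\item If $\rho_n\in D_n$ has $n\rho_n(\R^2)=k$ and supports shrinking to $0$, then $\varphi(k)\le\limsup nF_n(\rho_n)$.
\item If $\varphi(k)\le c(k)$ for all $k\in\N_0^S$, then $\varphi\le\bar c$.
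\item If $g_j(m)\ge\bar c(m)-C\|m\|^2$ for all $j$ and $m$, then $\varphi\ge\bar c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply \eqref{mean} to $\lfloor tn\rfloor$ copies of $\rho_n$, with $\e=1/(2j)$. This gives $g_j(tk)\le t^2F(k\eta_\e)+t\limsup nF_n(\rho_n)$. Divide by $t$ and let $t\to0$ to bound $p\cdot k$ for every $p\in P_j$. In (b), every $p\in P_j$ is admissible in the definition of $\bar c$. In (c), if $p$ is admissible for $\bar c$, then $p-\frac Cj(1,\dots,1)\in P_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
The equivalence in (a) follows from Theorem \ref{t}(i), and from Theorem \ref{t}(ii) at $\mu=m\eta_1$. Lemma \ref{l:phi}(a) for a single particle gives $\varphi(\mathbf e_s)\le\limsup\gamma_n$, so $\varphi=0$ if $\gamma_n\to0$. For (b), the potentials $V_n/\gamma_n$ satisfy Assumption \ref{a} with $K=R=0$. Every measure is then divisible, and Theorem \ref{t}(iii) applies.
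\end{proof}

All recovery sequences above lie in a ball that depends only on $\mu$. Hence, whenever the limit does not depend on the subsequence, the whole sequence $\Gamma$-converges.

\section{Riesz potentials}\label{s:Riesz}

Let $S=2$ and $0<a<2$. Let $v$ be continuous, even and positive definite, with $|x|^av(x)\to1$ as $|x|\to\infty$. For $\delta_n\to0$ set
\[
V_n^{st}(x)=K_n^{st}(x):=(-1)^{s+t}\delta_n^{-a}v(x/\delta_n).
\]
Assumption \ref{a} holds with $K^{st}=(-1)^{s+t}\mathcal V_a$ and $U(r)=Cr^{-a}$. The mollified potentials of \cite[Sec.~3.3]{vM20} are of this form. Let $c_v(k)$ be the infimum of $\sum_{i,j}(-1)^{s_i+s_j}v(x_i-x_j)$ over all configurations with $k_s$ particles of species $s$, and put $\psi_v:=\overline{c_v}$.

\begin{prop}
If $\delta_n^{-a}/n\to\gamma<\infty$, then $E_n$ $\Gamma$-converges to $E+\gamma\int\psi_v$. If $\delta_n^{-a}/n\to\infty$, then $n\delta_n^aE_n$ $\Gamma$-converges to $\int\psi_v$. Both statements also hold with exactly $n$ particles. There are profiles $v_1,v_2$ with $v_1(0)=v_2(0)$ and $\psi_{v_1}\ne\psi_{v_2}$.
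\end{prop}

\begin{proof}
For $\nu\in D_n$ of mass $m$ we have $F_n(\nu)\ge\delta_n^{-a}c_v(nm)/n^2\ge\delta_n^{-a}\psi_v(m)/n$. Apply Lemma \ref{l:phi} to nearly optimal clusters scaled by $\delta_n$. In the first regime this gives $\varphi=\gamma\psi_v$. By Proposition \ref{p:div}, the atoms of a measure of finite energy satisfy $m_1=m_2$. At such atoms $f=\varphi=0$, because $c_v(1,1)=0$. In the second regime the rescaled potentials satisfy $\psi_v\le g_j\le f\le\varphi\le\psi_v$. Theorem \ref{t} gives both limits.

Now let
\[
v_1(x):=c\int_{r_0}^\infty|B(0,r)\cap B(x,r)|\,r^{-3-a}\,dr,\qquad v_2(x):=(1+|x|^2)^{-a/2},
\]
with $c$ and $r_0$ chosen so that $|x|^av_1(x)\to1$ and $v_1(0)=1$. Both are positive definite, the second as a mixture of Gaussians. If $q$ is the integer-valued charge distribution of a cluster, its $v_1$-energy is
\[
c\int_{r_0}^\infty\!\int_{\R^2}q(B(z,r))^2\,dz\,r^{-3-a}dr\ge c\int_{r_0}^\infty\Big|\int_{\R^2}q(B(z,r))\,dz\Big|\,r^{-3-a}dr=|k_1-k_2|.
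\]
Hence $\psi_{v_1}(2,1)\ge1$. On the other hand, alternating charges at $0,y,2y$ have $v_2$-energy $3-4v_2(y)+2v_2(2y)=1-2a|y|^2+O(|y|^4)$. Hence $\psi_{v_2}(2,1)<1$.
\end{proof}

Thus the limit ceases to be independent of the type of regularisation as soon as $\gamma>0$.

\section{The case of edge dislocations}\label{s:edge}

\subsection{Admissible regularisations}

Let $\xi_1,\dots,\xi_S\in\R^d$ be non-zero. The case $d=2$ covers edge dislocations, and $d=1$ covers screw dislocations and vortices.

\begin{ass}\label{a:log}
Assumption \ref{a} holds, $\delta_n\to0$, and $K_n^{st}(x)=\xi_s\cdot A_n(x)\xi_t$. Here $A_n(x)\in\R^{d\times d}$, and $A_n(x)+\log(|x|\vee\delta_n)\operatorname{Id}$ is bounded on bounded sets, uniformly in $n$.
\end{ass}

Both regularisations of \eqref{edge} in \cite[Sec.~4]{vM20} satisfy this. They satisfy Assumption \ref{a} by that section. By \cite[Prop.~4.1, Rem.~4.3]{vM20}, the potential \eqref{edge} differs by a continuous function from $\sum_{k=1}^4W_k^{\xi_s}(-\,\cdot)*W_k^{\xi_t}$. Here $W_k^b$ is linear in $b$, and it is the restriction to $B(0,1)$ of a function that is smooth off $0$ and homogeneous of degree $-1$. Hence $K^{st}=\xi_s\cdot A\xi_t$, with $A+\log|x|\operatorname{Id}$ locally bounded. For mollification at scale $\delta=\delta_n$ the claim is then immediate.

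For perforation, $W_k^b$ is set to zero on $B(0,\delta)$. If $|x|\ge4\delta$, this changes $A(x)$ by at most $C|x|^{-1}\int_{B(0,\delta)}|z|^{-1}dz\le C$. If $|x|\le4\delta$, split the convolution integral into the regions $|z|\le8\delta$, $8\delta<|z|<\frac12$ and $|z|\ge\frac12$. This gives
\[
|A_n(x)-A_n(0)|\le C+C\delta\int_{|z|>8\delta}|z|^{-3}dz\le C .
\]
The two estimates match at $|x|=4\delta$, which proves the claim.

\subsection{The $\Gamma$-limits}

Recall $\ell_n=\log\frac1{\delta_n}$ and the definitions \eqref{Psi} and \eqref{psi}.

\begin{thm}\label{t:edge}
Let Assumption \ref{a:log} hold. The following limits hold both on $D_n$ and with exactly $n$ particles.
\begin{enumerate}[label=(\roman*)]
\item If $\ell_n/n\to\gamma\in[0,\infty)$, then $E_n$ $\Gamma$-converges to $E+\gamma\int\psi$.
\item If $\ell_n/n\to\infty$, then $\frac n{\ell_n}E_n$ $\Gamma$-converges to $\int\psi$.
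\item If $\ell_n/n\to\infty$ and $\Xi\Z^S$ is discrete, then $E_n(\mu)-\frac{\ell_n}{n^2}\Psi(n\mu(\R^2))$ $\Gamma$-converges to
\[
\begin{cases}E(\mu)&\text{if }\int\psi(\mu)=\psi(\mu(\R^2)),\\ \infty&\text{otherwise.}\end{cases}
\]
Here the numbers of particles of all species may be prescribed as any $k_n\in\N_0^S$ with $k_n/n\to\mu(\R^2)$.
\end{enumerate}
\end{thm}

For example, for two opposite unit vectors $\psi(m)=|m_1-m_2|$, and the constraint in (iii) says that $\mu^1-\mu^2$ has a sign. For three unit vectors with sum zero, $\psi(m)=\max_sm_s-\min_sm_s$. For arbitrary unit vectors $p=(1,-4,\dots,-4)$ is admissible in \eqref{psi}, so $\psi(\mathbf e_1)=1$. The condition $\ell_n\ll n$ of \cite{vM20} is therefore necessary as well as sufficient for convergence to $E$.

The proof rests on a decomposition of the logarithm. Since $T_r(x)=0$ for $r\le|x|_\infty$ and $0\le1-T_r(x)\le2|x|_\infty/r$,
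\begin{equation}\label{Lambda}
\Lambda_\rho(x):=\int_\rho^1T_r(x)\,\frac{dr}r=-\log(|x|\vee\rho)+O(1)
\end{equation}
on bounded sets, uniformly in $\rho\in(0,1]$. For $\nu\in\cM$ with Burgers vector density $\kappa:=\Xi\nu$ it follows that
\begin{equation}\label{key1}
F_n(\nu)\ge\int_{\delta_n}^1T_r[\kappa]\,\frac{dr}r-C|\kappa|(\R^2)^2 .
\end{equation}
If $\nu\in D_n$, then every grid groups the particles into clusters. So by \eqref{T},
\begin{equation}\label{key2}
T_r[\kappa]\ge\frac1{n^2}\Psi(n\nu(\R^2))\ge\frac1n\psi(\nu(\R^2))\quad\text{for every }r>0 .
\end{equation}
We also note that
\begin{equation}\label{neutral}
\psi(m)=0\quad\text{if }m\in\R^S_+\text{ and }\Xi m=0 .
\end{equation}
Indeed, an admissible $p$ satisfies $p\cdot\lfloor tm\rfloor\le|\Xi\lfloor tm\rfloor|^2\le C$ for all $t>0$, where the rounding is componentwise.

\begin{proof}[Proof of Theorem \ref{t:edge}(i) and (ii)]
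In case (i), \eqref{key1} and \eqref{key2} give $g_j(m)\ge\gamma\psi(m)-C\|m\|^2$. The cluster $\rho_n=k\delta_0/n$ has
\begin{equation}\label{point}
F_n(\rho_n)=n^{-2}\big(\ell_n|\Xi k|^2+O(\|k\|^2)\big).
\end{equation}
By Lemma \ref{l:phi}, $\varphi=\gamma\psi$. By Proposition \ref{p:div} every measure of finite energy is divisible, and by \eqref{neutral} we have $f=\varphi=0$ at its atoms. Theorem \ref{t} gives (i).

In case (ii), the same estimates for $\frac n{\ell_n}V_n$ give $\psi\le g_j\le f\le\varphi\le\psi$, and Theorem \ref{t} applies again.
\end{proof}

\subsection{The renormalised energy}

From now on $\Xi\Z^S$ is discrete and $\ell_n/n\to\infty$. Part (c) of the next lemma is a case of the sensitivity theorem of integer programming \cite{CGST86}. We include a proof based on an idea of Graver \cite{Gra75}.

\begin{lem}\label{l:IP}
There is a finite set $\cH\subset\N_0^S\setminus\{0\}$ with the following properties.
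\begin{enumerate}[label=(\alph*)]
\item $\Psi(k)$ is the minimum of $\sum_hN_h|\Xi h|^2$ over $N\in\N_0^\cH$ with $\sum_hN_hh=k$.
\item $\psi(m)$ is the corresponding minimum over $N\in\R_+^\cH$, and the supremum in \eqref{psi} is attained. Moreover $\psi$ is continuous on $\R_+^S$, and $\psi\le\Psi\le\psi+C$ on $\N_0^S$.
\item If $N'$ is optimal in (a) for $k'$, then every $k$ has an optimal $N$ with $|N-N'|\le C\|k-k'\|$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that every sufficiently large cluster $k$ can be split without increasing the cost. If $|\Xi k|^2\ge\sum_sk_s|\xi_s|^2$, split it into single particles. Otherwise $|\Xi k|\le C\|k\|^{1/2}$. The vectors $\lfloor tk\rfloor$, $0\le t<1$, form an increasing chain with at least $\|k\|/S$ elements. Their images under $\Xi$ lie within bounded distance of the segment $[0,\Xi k]$, and so take at most $C\|k\|^{1/2}$ values. For large $\|k\|$ two images coincide. The difference of the two vectors is a proper, non-empty subcluster $k'$ with $\Xi k'=0$, which can be split off at no cost. This proves (a), with $\cH=\{h:0<\|h\|\le C\}$.

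By (a), only the constraints with $k\in\cH$ matter in \eqref{psi}. Linear programming duality then gives (b), apart from the bound $\Psi\le\psi+C$. For that bound, round an optimal real $N$ down and leave the $O(1)$ remaining particles single.

For (c), consider the lattice $\{(x,\sum_hx_hh):x\in\Z^\cH\}$. By Gordan's lemma, its intersection with each closed orthant is a finitely generated monoid. Let $N''$ be optimal for $k$, and write $(N''-N',k-k')$ as a sum of generators of an orthant containing it. At most $\|k-k'\|$ summands have a non-zero second component. Let $(x,0)$ be the sum of the others. Both $N'+x$ and $N''-x$ lie componentwise between $N'$ and $N''$, so they are admissible for $k'$ and $k$ respectively. As $N'$ is optimal, $x$ has non-negative cost. Hence $N:=N''-x$ is optimal, and it has the required property.
\end{proof}

If the set of Burgers vectors is symmetric, (b) shows that $\min\{\psi(m):\Xi m=b\}$ is the relaxation of $|b|^2$ over the lattice. Up to normalisation, this is the self-energy density of \cite{GLP10} in the isotropic case.

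Put $\widehat F_n(\nu):=F_n(\nu)-\frac{\ell_n}{n^2}\Psi(n\nu(\R^2))$ for $\nu\in D_n$. By \eqref{key1} and \eqref{key2},
\begin{equation}\label{excess}
\widehat F_n(\nu)\ge\int_{\delta_n}^1\Big(T_r[\Xi\nu]-\frac{\Psi(n\nu(\R^2))}{n^2}\Big)\frac{dr}r-C\|\nu\|^2,
\end{equation}
and the integrand is non-negative. The error $C\|\nu\|^2$ is too large near an atom of the limit. The following lemma improves it there.

\begin{lem}\label{l:atom}
Let $D_n\ni\nu_n\weakto\nu$ and $y:=\psi(\nu(\R^2))$. For every $A>0$,
\[
\liminf\widehat F_n(\nu_n)\ge-Ay-C(y+1/A)^2 .
\]
\end{lem}

\begin{proof}
We may assume that $\widehat F_n(\nu_n)\le0$. Put $\kappa_n:=\Xi\nu_n$ and $\Psi_n:=\Psi(n\nu_n(\R^2))$. By Lemma \ref{l:IP}(b), $\Psi_n/n\to y$. For large $n$ we have $n\delta_ne^{An}<1$. The integral in \eqref{excess} is at most $C$, so there is $r\in[\delta_n,\delta_ne^{An}]$ with
\[
nT_r[\kappa_n]\le\Psi_n/n+C/A .
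\]
Let $\chi$ be the uniform probability measure on $(-r,0]^2$, and let $\tilde\kappa:=\chi*\kappa_n$. Lattice vectors satisfy $|b|\le C|b|^2$. Hence \eqref{T} yields
\[
|\tilde\kappa|(\R^2)\le CnT_r[\kappa_n]\le C(y+1/A)+o(1).
\]
By \eqref{Jensen} and \eqref{key1}, discarding the scales below $nr$,
\[
F_n(\nu_n)\ge F_n(\chi*\nu_n)\ge\Lambda_{nr}[\tilde\kappa]-C|\tilde\kappa|(\R^2)^2 .
\]
The function $\Lambda_{nr}$ has Lipschitz constant at most $C/(nr)$. Together with \eqref{key2}, this gives
\[
\Lambda_{nr}[\tilde\kappa]\ge\Lambda_{nr}[\kappa_n]-\frac Cn\ge(\ell_n-An-\log n)\frac{\Psi_n}{n^2}-\frac Cn .
\]
Combining the last three displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:edge}(iii)]
\emph{The liminf inequality.} Let $\mu_n\weakto\mu$ with $\widehat F_n(\mu_n)\to F_*<\infty$. Multiplying by $n/\ell_n$ and using (ii) and Lemma \ref{l:IP}(b), we obtain $\int\psi(\mu)\le\psi(\mu(\R^2))$. Equality follows from Jensen's inequality.

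Restrict the integral in \eqref{excess} to $r\ge\rho$, and let $n\to\infty$ and then $\rho\to0$. This gives $\int_0^1T_r[\Xi\mu]\,dr/r<\infty$, and so $F(\mu)<\infty$ by \eqref{FJ} below. Thus $\mu$ is divisible, and its atoms $m_i\delta_{x_i}$ satisfy $\Xi m_i=0$. Since $F(\nu)$ depends only on $\Xi\nu$, we have $F(\mu|_Q)=F(\md|_Q)$.

Choose grids with $L\to0$ as in the proof of Theorem \ref{t}. The function $\Psi$ is subadditive. Hence Lemma \ref{l:cut} gives, along its subsequence,
\[
F_*-F(\mu)\ge\sum_Q\liminf_n\widehat F_n(\mu_n|_Q)-\sum_QF(\md|_Q).
\]
The last sum vanishes as $L\to0$. On the squares containing $x_1,\dots,x_I$ use Lemma \ref{l:atom}. There $y=\psi(\mu(Q))\to0$ as $L\to0$, by \eqref{neutral} and the continuity of $\psi$. On the other squares use the bound $-C\|\mu(Q)\|^2$ from \eqref{excess}. Letting $L\to0$, we find
\[
F_*-F(\mu)\ge-\frac{CI}{A^2}-C\Big(\sum_{i>I}\|m_i\|\Big)^2 .
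\]
Now let $A\to\infty$ and then $I\to\infty$.

\smallskip
\emph{The limsup inequality.} Let $\mu$ satisfy the constraint, and let $k_n/n\to\mu(\R^2)$. Take $p$ optimal in \eqref{psi} for $\mu(\R^2)$, and a grid of size $L$. Then
\[
p\cdot\mu(\R^2)\le\sum_Q\psi(\mu(Q))\le\int\psi(\mu)=p\cdot\mu(\R^2),
\]
so $\psi(\mu(Q))=p\cdot\mu(Q)$ for every $Q$. By Lemma \ref{l:IP}(b) we can write $\mu(Q)=\sum_h\lambda_{h,Q}h$ with $\lambda_{h,Q}\ge0$, using only clusters $h$ with $|\Xi h|^2=p\cdot h$.

Place $\lfloor n\lambda_{h,Q}\rfloor$ clusters of type $h$ at the centre $c_Q$. If $k'$ counts the particles used, then the total cost of these clusters is $p\cdot k'\le\Psi(k')$. The grouping is therefore optimal. Since $\|k'-k_n\|=o(n)$, Lemma \ref{l:IP}(c) allows us to add and delete $o(n)$ clusters so as to obtain an optimal grouping of $k_n$. The resulting measures converge to $\mu_L:=\sum_Q\mu(Q)\delta_{c_Q}$. By \eqref{point}, the energies of the individual clusters add up to $b_n+O(1/n)$, where $b_n:=\ell_n\Psi(k_n)/n^2$.

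By \eqref{excess}, Lemma \ref{l:rand} applies with this $b_n$. It gives $\mu_n\weakto\eta_\e*\mu_L$ with $n\mu_n(\R^2)=k_n$ and $\limsup\widehat F_n(\mu_n)\le F(\eta_\e*\mu_L)$. Let $L\to0$ and then $\e\to0$, and take a diagonal sequence.
\end{proof}

The estimate \eqref{excess} also explains the boundedness condition in Theorem \ref{t}(iii). For two opposite unit vectors and an odd number $n$ of particles it gives $E_n\ge\ell_n/n^2-C$. Hence fixing the number of particles changes the limit of the unscaled energy when $\ell_n\gg n^2$.

\appendix

\section{Proof of Proposition \ref{p:div}}\label{app:div}

If $\mu$ has an $L^2$ density, Young's inequality gives $\sum_QF(\mu|_Q)\le C\|\mu\|_{L^2}^2u(2L)\to0$, with $u$ as in \eqref{UI}.

For the second part, put $\Theta_r:=T_r$ if $a=0$, and $\Theta_r(x):=e^{-|x|^2/r^2}$ if $a>0$. Choose $c>0$ so that $G:=c\int_0^1\Theta_r\,r^{-1-a}dr$ differs from $\mathcal V_a$ by a locally bounded function. For $a=0$ we have $c=1$. Set
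\[
J(\kappa):=c\int_0^1\Theta_r[\kappa]\,r^{-1-a}dr\in[0,\infty].
\]
For measures $\nu$ supported in a fixed ball,
\begin{equation}\label{FJ}
J(\Xi\nu)-C\|\nu\|^2\le F(\nu)\le J(\Xi\nu)+C\|\nu\|^2 .
\end{equation}
For $a=0$ this follows from $\eta_\e*\eta_\e*K^{st}=\xi_s\cdot\xi_t\Lambda_\e+O(1)$; see \eqref{Lambda}. For $a>0$ it follows by mollifying $\nu$, since $J(\kappa)=(2\pi)^{-2}\int\widehat G\,|\widehat\kappa|^2$ with $\widehat G\ge0$.

Let $F(\mu)<\infty$ and $\kappa:=\Xi\mu$, so that $J(\kappa)<\infty$. As $r\to0$ we have $\Theta_r[\kappa]\to\sum_x|\kappa(\{x\})|^2$, so $\kappa$ has no atoms. Thus every atom $m$ of $\mu$ satisfies $\Xi m=0$, and belongs to $\cN$ by \eqref{FJ}. Moreover $\kappa=\Xi\md$, and $\sum_Q\|\md(Q)\|^2\to0$ uniformly in $z$ as $L\to0$. By \eqref{FJ} it remains to prove that
\begin{equation}\label{goal}
\liminf_{L\to0}\E_z\sum_QJ(\kappa|_Q)=0 .
\end{equation}

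\emph{The case $a>0$.} Here $\widehat G(\omega)=c\pi\int_0^1e^{-r^2|\omega|^2/4}r^{1-a}dr$, which is comparable to $(1+|\omega|)^{a-2}$. Averaging over $z$ multiplies the kernel by $T_L$. The average in \eqref{goal} therefore equals
\[
(2\pi)^{-2}\int(\widehat G*\tau_L)\,|\widehat\kappa|^2,\qquad\tau_L:=(2\pi)^{-2}\widehat{T_L}.
\]
The function $\tau_L$ is a probability density with $\tau_L(\omega)\le C\min(L^2,|\omega|^{-2})$. Hence $\widehat G*\tau_L\to0$ pointwise. For $|\omega|\ge1$, splitting the convolution gives
\[
(\widehat G*\tau_L)(\omega)\le\sup_{|\zeta|\ge|\omega|/2}\widehat G(\zeta)+\frac C{|\omega|^2}\int_{|\zeta|<|\omega|/2}\widehat G\le C\widehat G(\omega).
\]
The same bound is trivial for $|\omega|\le1$. Dominated convergence yields \eqref{goal}.

\emph{The case $a=0$.} The average in \eqref{goal} is $\lim_{\rho\to0}(T_L\Lambda_\rho)[\kappa]$. For $\rho<L<1$,
\[
T_L\Lambda_\rho-\int_\rho^LT_r\frac{dr}r-T_L\log\frac1L=(T_L-1)\int_\rho^LT_r\frac{dr}r+T_L\int_L^1(T_r-1)\frac{dr}r .
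\]
The right-hand side vanishes for $|x|_\infty\ge L$. By the estimates preceding \eqref{Lambda}, it is bounded by $3$ in absolute value. So the average is at most
\[
\int_0^LT_r[\kappa]\frac{dr}r+T_L[\kappa]\log\frac1L+3\,(|\kappa|\otimes|\kappa|)\{|x-y|_\infty<L\}.
\]
The first and third terms tend to $0$. The second has lower limit $0$, since otherwise $\int_0^1T_r[\kappa]\,dr/r$ would diverge. \qed

\section{Proof of Proposition \ref{p:counter}}\label{app:counter}

Put $L_1:=1$, $r_j:=4^{-j}L_j$ and $L_{j+1}:=4^{-j}r_j$. With $J:=\lfloor\log_2n\rfloor$, define
\[
k_j(x):=2^j\cos(\pi x_1/r_j)\,T_{L_j}(x),\qquad V_n=K_n:=\sum_{j\le J}k_j .
\]
Each $k_j$ is positive definite. Assumption \ref{a} holds with $K=\sum_jk_j$ and $U(r)=\sum_{j:\,r\le2L_j}2^j$, and $\gamma_n\le2$. Pass to a subsequence along which \eqref{sub} holds and $2^J/n\to\theta\in[\frac12,1]$.

\emph{Lower bound for $\varphi$.} For $|x|_\infty<L_{j+1}$ we have
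\[
\big(1+\cos(\pi x_1/r_j)\big)T_{L_j}(x)\ge2(1-5\cdot16^{-j}),
\]
and the left-hand side is non-negative everywhere. For $\nu\in D_n$, the numbers $w_j:=2^jT_{L_j}[\nu]$ therefore satisfy
\[
w_j+k_j[\nu]\ge(1-5\cdot16^{-j})\,w_{j+1}.
\]
Since $\prod_j(1-5\cdot16^{-j})\ge\frac23$, iteration gives $w_1+F_n(\nu)\ge\frac23w_{J+1}$. Now $w_1\le2\|\nu\|^2$, and the diagonal terms give $w_{J+1}\ge2^{J+1}\|\nu\|/n$. Hence $g_j(m)\ge\frac43\theta m-2m^2$, and so $\varphi(\theta)\ge\frac43\theta^2$.

\emph{A configuration with no self-energy.} Let $\beta_j:=\frac12(\delta_0+\delta_{(r_j,0)})$, so that $k_j[\beta_j]=2^{-j-1}$. The measures
\[
\mu_n:=\frac{2^J}n\,\beta_1*\dots*\beta_J\in D_n
\]
converge to a non-atomic Cantor measure $\mu$ of mass $\theta$. As in \eqref{Jensen}, $k_j[\mu_n]\le(2^J/n)^22^{-j-1}$ for $j\le J$. By dominated convergence,
\[
F_n(\mu_n)\to\sum_jk_j[\mu]\le\theta^2/2 .
\]
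Every tail of the series for $K$ is positive definite, so $\sum_jk_j[\mu]\le F(\mu)$. Together with Lemma \ref{l:F}(a), this shows that the $\Gamma$-limit at $\mu$ is $E(\mu)<\infty$. This proves (a).

For (b), use $K_n(nx)$ in place of $K_n(x)$. The limit kernel is then $0$, and the lower bound for $\varphi$ is unchanged. Shrinking $\mu_n$ by the factor $1/n$ gives $f(\theta)\le\theta^2/2<\varphi(\theta)$.

Finally, we put the potentials in (a) into the form required in \cite{vM20}. Let $w_{j,1}$ and $w_{j,2}$ be the real and imaginary parts of $2^{j/2}L_j^{-1}e^{i\pi x_1/r_j}\mathbf 1_{[0,L_j)^2}$. Then $k_j=\sum_{l=1}^2w_{j,l}(-\,\cdot)*w_{j,l}$. The series $W_l:=\sum_jw_{j,l}(\cdot-(10^j,0))$ converge in $L^1$, and we use their partial sums for the regularisation. The cross terms in $W_l(-\,\cdot)*W_l$ are continuous, and only finitely many of them meet a given bounded set. They can therefore be compensated by the regular part of the potential. \qed

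\end{document}
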